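\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\e}{\mathrm{e}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\D}{\mathsf{D}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HB}{H}
\DeclareMathOperator{\Cdim}{Cdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Left-right symmetry of rigid dualizing complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

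\begin{abstract}
We show that over affine noetherian algebras with rigid dualizing
complexes, the left and right duals of a noetherian bimodule are
isomorphic. Hence the canonical dimension is symmetric, which answers a
question stated by Brown and MacLeod for all affine algebras. We also show
that rigid dualizing complexes pass, with rigid traces, to all factor rings
and finite extensions, and that normal separation then forces catenarity.
No filtration, growth condition or Auslander condition is needed. The
results hold as well when the enveloping algebra is noetherian, and for
noetherian Hopf algebras.
\end{abstract}

\subjclass[2020]{16E35, 16E65, 16D20, 16P40, 16T05}
\keywords{Rigid dualizing complex, noetherian bimodule, canonical
dimension, trace, catenary}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Much of the ideal theory of a noetherian ring rests on comparing the two
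sides of a bimodule. Gelfand--Kirillov dimension is the usual means of
comparison, but it says little about algebras of exponential growth. A
natural substitute is the \emph{canonical dimension} of Yekutieli and Zhang
\cite{YZ1}, measured by the \emph{rigid dualizing complex} of Van den Bergh
\cite{VdB}. Its usefulness depends on the following question, stated in
\cite[Question 6.4]{BM}.
\begin{enumerate}
\item[] \emph{If a noetherian algebra has a rigid dualizing complex, is
the canonical dimension symmetric on bimodules?}
\end{enumerate}
Local duality gives symmetry for graded bimodules over connected graded
algebras \cite{VdB,YZ1}. For suitably filtered algebras one obtains a weak
form of symmetry, and a weak form of the related \emph{bifiniteness}
property, which asks that the dual of a noetherian bimodule be noetherian
\cite[Section 2]{YZ3}. Without rigidity even weak symmetry can fail
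\cite[Example 6.2]{YZ3}. Our first aim is to prove symmetry and
bifiniteness directly from rigidity.

We need one mild restriction on size. An algebra $A$ over a field $k$ will
be said to satisfy (F) if at least one of the following holds:
\begin{enumerate}
\item[(F1)] $A$ is finitely or countably generated as a $k$-algebra.
\item[(F2)] $A$ has a resolution, possibly infinite, by finitely generated
projective modules over its enveloping algebra $A^\e$.
\end{enumerate}
Condition (F2) holds when $A^\e$ is noetherian, when $A$ is homologically
smooth, and when $A$ is a noetherian Hopf algebra (see Section
\ref{sec6}).

\begin{theorem}\label{thm1}
Let $A$ and $B$ be noetherian algebras satisfying \textup{(F)}, with rigid
dualizing complexes $R_A$ and $R_B$. For every noetherian $(A,B)$-bimodule
$M$,
\[
\RHom_A(M,R_A)\cong \RHom_{B^\circ}(M,R_B)
\quad\text{in }\D(B\otimes A^\circ).
\]
In particular, each $\Ext^i_A(M,R_A)$ is a noetherian $(B,A)$-bimodule,
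and $\Cdim {}_AM=\Cdim M_B$.
\end{theorem}

Our second aim is functoriality. A homomorphism $A\to B$ is \emph{finite}
if $B$ is finitely generated over $A$ on both sides. Such a map admits at
most one rigid trace \cite[Theorem 3.2]{YZ1}. Existence was proved in
\cite[Theorem 6.17]{YZ1} when the map is centralizing and $A$ has a
noetherian connected filtration whose associated graded ring has a balanced
dualizing complex. Many algebras have no such filtration, among them the
examples of \cite{SZ} and, by \cite{StZ}, group algebras of polycyclic
groups of exponential growth. Both hypotheses can be dropped.

\begin{theorem}\label{thm2}
Let $A$ be a noetherian algebra satisfying \textup{(F)}, with rigid
dualizing complex $R_A$, and let $f:A\to B$ be an algebra homomorphism.
\begin{enumerate}
\item If $f$ is finite, for instance surjective, then $B$ has a rigid
dualizing complex $R_B$, and there is a rigid trace $R_B\to R_A$. If $R_A$
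is Auslander, so is $R_B$.
\item Suppose $B$ is noetherian, satisfies \textup{(F)}, and has a rigid
dualizing complex. If $B$ is finitely generated over $A$ on one side, then
$f$ is finite.
\end{enumerate}
\end{theorem}

The third aim concerns prime ideals. A commutative ring with a dualizing
complex is catenary \cite[Section V.7]{Ha}. The noncommutative versions in
\cite[Theorem 1.6]{GL} and \cite[Theorem 2.23]{YZ1}, which descend from an
argument of Gabber, require normal separation, the Auslander condition, and
a symmetry hypothesis on dimension. For rigid complexes the first of these
is enough. Recall that $\Spec A$ is \emph{normally separated} if $\qq/\pp$
contains a nonzero normal element of $A/\pp$ for all primes
$\pp\subsetneq\qq$.

\begin{theorem}\label{thm3}
Let $A$ be a noetherian algebra which satisfies \textup{(F)} and has a
rigid dualizing complex. If $\Spec A$ is normally separated, then it is
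catenary.
\end{theorem}

These theorems apply, for example, to all noetherian twisted Calabi--Yau
algebras. For Hopf algebras they give the following.

\begin{corollary}\label{cor4}
Let $H$ be a noetherian AS-Gorenstein Hopf algebra with bijective antipode.
\begin{enumerate}
\item Every quotient Hopf algebra of $H$ is AS-Gorenstein.
\item If $H$ is Auslander-Gorenstein, then $H$ and all its quotient Hopf
algebras are Auslander-Gorenstein and have quasi-Frobenius classical
quotient rings.
\end{enumerate}
\end{corollary}

Quotient Hopf algebras were treated under a filtration hypothesis by Lu, Wu
and Zhang \cite{LWZ}. Classical quotient rings were obtained for residually
finite dimensional noetherian Hopf algebras by Skryabin \cite{Sk}.

Our point of view in Section \ref{sec5} comes from Goodearl and Zhang's work on quantized
coordinate rings \cite{GZ}. They treat the rigid dualizing complex as a
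complex of noetherian bimodules, use duality to trade finiteness on one
side for finiteness on the other, and analyze the resulting bimodules one
prime factor at a time by means of normal elements. In \cite{GZ} a
filtration supplies the two-sided finiteness which starts this process.
Here it is supplied by a pairing between left and right modules, given by
Hochschild cohomology. In geometry this pairing expresses the self-duality
of ind-coherent sheaves \cite{Ga}. Its computation on finitely generated
modules is a version of the reduction formulas of \cite{AILN,Sh}. The main
point below is that the formula persists for modules which are not known to
be finitely generated. Condition (F) enters only at that step, and we have
not been able to remove it. In the terminology of Section \ref{sec1}, what
remains is the following.

\begin{question}
Is a rigid dualizing complex strongly rigid even when the algebra satisfies
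neither (F1) nor (F2)?
\end{question}

All algebras, bimodules and unadorned tensor products are over $k$. We
write $A^\circ$ for the opposite algebra and $A^\e=A\otimes A^\circ$.
Noetherian algebras are noetherian on both sides, and a \emph{noetherian
bimodule} is one which is finitely generated on each side. A
\emph{noetherian complex} is a bounded complex of bimodules whose
cohomology bimodules are noetherian. The derived category of left
$A$-modules is $\D(A)$. Its subcategories $\D^+(A)$ and $\D^b_f(A)$ consist
of the bounded below complexes, and of the bounded complexes with finitely
generated cohomology. Left and right multiplication by $a$ are denoted
$l_a$ and $r_a$. The \emph{mirror} of a statement is obtained by exchanging
left and right.

\section{Universal classes}\label{sec1}

For $X\in\D^+(A)$ and $Y\in\D^+(A^\circ)$, put
\[
\pr XY=\RHom_{A^\e}(A,X\otimes Y),\qquad
[X,Y]=\HB^0\pr XY=\Hom_{\D(A^\e)}(A,X\otimes Y),
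\]
with a subscript $A$ when needed. We compute $\pr XY$ as
$\Hom_{A^\e}(P,X\otimes Y)$, where $P$ is a projective bimodule resolution
of $A$. A spare right action on $X$ and a spare left action on $Y$ are
inherited by $\pr XY$.

Let $A$ be noetherian. A \emph{dualizing complex} \cite{Ye} is a noetherian
complex $R$ of $A$-bimodules, of finite injective dimension on each side,
such that the canonical maps $A\to\RHom_A(R,R)$ and
$A\to\RHom_{A^\circ}(R,R)$ are isomorphisms. The functors
\[
D=\RHom_A(-,R),\qquad D^\circ=\RHom_{A^\circ}(-,R)
\]
are then inverse dualities between $\D^b_f(A)$ and $\D^b_f(A^\circ)$
\cite[Proposition 1.3]{YZ1}. The complex $R$ is \emph{rigid} if there is an
isomorphism $R\cong\pr RR$ in $\D(A^\e)$, called a rigidifying isomorphism.
For a finitely generated module $M$ on either side,
\[
\Cdim M=\sup\{i\mid \Ext^{-i}(M,R)\ne0\}.
\]
One calls $R$ \emph{Auslander} if $\Cdim N\le i$ for all such $M$, all $i$,
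and all submodules $N\subseteq\Ext^{-i}(M,R)$.

Let $X$ and $Y$ be bounded. We call $c\in[X,Y]$ \emph{right universal} if
\begin{equation}\label{E11}
\Hom_{\D(A^\circ)}(Y,Y')\longrightarrow[X,Y'],\qquad
g\longmapsto(1\otimes g)c, \tag{E1.1}
\end{equation}
is bijective for every $Y'\in\D^+(A^\circ)$. The mirror condition defines
\emph{left universal} classes, and a class with both properties is
\emph{perfect}. If $R$ is a complex of $A$-bimodules, then $c\in[R,A]$ is
\emph{central} if $(1\otimes l_a)c=(r_a\otimes1)c$ for all $a\in A$, and
similarly for $[A,R]$. Finally, a dualizing complex $R$ is \emph{strongly
rigid} if $[R,A]$ contains a central right universal class and $[A,R]$
contains a central left universal class. Such a complex is rigid, by Lemma
\ref{psi} below.

The goal of this section is an existence criterion which involves only
one-sided complexes.

\begin{proposition}\label{crit}
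Let $B$ be a noetherian algebra, and let $X\in\D^b_f(B)$ and
$Y\in\D^b_f(B^\circ)$ have finite injective dimension. Suppose $c\in[X,B]$
and $c'\in[B,Y]$ are perfect. Then $B$ has a strongly rigid dualizing
complex $R$, with isomorphisms $R\cong X$ in $\D(B)$ and $R\cong Y$ in
$\D(B^\circ)$ under which $c$ and $c'$ become central.
\end{proposition}

We prepare for the proof with some lemmas, which are also used later.

\begin{lemma}\label{exch}
Let $A$ and $B$ be noetherian algebras, $M$ a noetherian complex of
$(A,B)$-bimodules, $X\in\D^+(A)$ and $Y\in\D^+(B^\circ)$. There are natural
isomorphisms as follows, compatible with spare actions on $X$ and $Y$.
\begin{enumerate}
\item $\pr X{\RHom_{B^\circ}(M,Y)}_A\cong
\RHom_{A\otimes B^\circ}(M,X\otimes Y)$. On $\HB^0$ this sends $u$ to
$(1\otimes\ev)(u\otimes^L_AM)$, where $\ev$ is evaluation.
\item $\pr{\RHom_A(M,X)}Y_B\cong\RHom_{A\otimes B^\circ}(M,X\otimes Y)$.
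On $\HB^0$ this sends $u$ to $(\ev\otimes1)(M\otimes^L_Bu)$.
\item If $B=A$ and $R$ is a bounded complex of $A$-bimodules, then for
$L\in\D^b_f(A)$ and $N\in\D^b_f(A^\circ)$,
\begin{align*}
\pr X{\RHom_A(L,R)}&\cong\RHom_A(L,\pr XR),\\
\pr{\RHom_{A^\circ}(N,R)}Y&\cong\RHom_{A^\circ}(N,\pr RY).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replace $M$ by a bounded above complex of projective bimodules. The map
\[
X\otimes\Hom_{B^\circ}(M,Y)\to\Hom_{B^\circ}(M,X\otimes Y)
\]
respects all actions. Over $B^\circ$, the complex $M$ is homotopy
equivalent to a bounded above complex of finitely generated projectives.
For such a complex the map is bijective, since $X$ and $Y$ are bounded
below. Hence the map is a quasi-isomorphism. Now use the adjunction
\[
\Hom_{A^\e}(P,\Hom_{B^\circ}(M,-))\cong
\Hom_{A\otimes B^\circ}(P\otimes_AM,-)
\]
and the fact that $P\otimes_AM$ is a projective resolution of $M$.

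(b) This is the mirror of (a).

(c) Take $L$ to be a bounded above complex of finitely generated
projectives. Then $X\otimes\Hom_A(L,R)=\Hom_A(L,X\otimes R)$, and
$\Hom_A(L,-)$ commutes with $\Hom_{A^\e}(P,-)$. The second formula is the
mirror of the first.
\end{proof}

The next lemma is known; see Keller \cite{Ke} for more general statements.

\begin{lemma}\label{lift}
Let $A$ and $B$ be algebras.
\begin{enumerate}
\item Let $U,V$ be bounded complexes of $(A,B)$-bimodules such that
$\Ext^i_A(U,V)=0$ for $i<0$. Then restriction identifies
$\Hom_{\D(A\otimes B^\circ)}(U,V)$ with the set of morphisms $U\to V$ in
$\D(A)$ which commute with all $r_b$.
\item Let $X$ be a bounded complex of $A$-modules with $\Ext^i_A(X,X)=0$
for $i\ne0$, and let $\rho:B^\circ\to\End_{\D(A)}(X)$ be an algebra
isomorphism. Then $X$ is isomorphic in $\D(A)$ to a bounded complex of
$(A,B)$-bimodules, in such a way that $\rho(b)$ corresponds to $r_b$.
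\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\HB^0$ in
$\RHom_{A\otimes B^\circ}(U,V)\cong\RHom_{B^\e}(B,\RHom_A(U,V))$.

(b) Replace $X$ by a projective resolution, and let $E$ be the truncation
$\tau_{\le0}$ of its DG endomorphism algebra. Then $X$ is a DG module over
$A\otimes E$. Since $E\to\HB^0(E)\cong B^\circ$ is a quasi-isomorphism,
restriction $\D(A\otimes B^\circ)\to\D(A\otimes E)$ is an equivalence. Take
a preimage of $X$ and truncate it.
\end{proof}

\begin{lemma}\label{test}
A class $c\in[X,Y]$ is right universal provided \eqref{E11} is bijective
whenever $Y'$ is a shift of an injective module.
\end{lemma}

\begin{proof}
Both sides of \eqref{E11} are cohomological functors of $Y'$, so the map is
bijective for bounded complexes of injectives. Both sides vanish when $Y'$
is concentrated in sufficiently high degrees. The general case follows by
applying the five lemma to a brutal truncation of an injective resolution
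of $Y'$.
\end{proof}

\begin{lemma}\label{psi}
Let $R$ be a bounded complex of $A$-bimodules, and let $c\in[R,A]$ be
central and right universal. For any algebra $C$ and any
$Y\in\D^+(C\otimes A^\circ)$, there is a natural isomorphism
\[
\psi_Y:Y\longrightarrow\pr RY\quad\text{in }\D(C\otimes A^\circ).
\]
\end{lemma}

\begin{proof}
By universality, $\pr RA$ has cohomology only in degree $0$, and
$a\mapsto(1\otimes l_a)c$ is a bijection $A\to[R,A]$. It is a bimodule map
because $c$ is central. Thus $c$ determines an isomorphism $A\cong\pr RA$
in $\D(A^\e)$. Define $\psi_Y$ to be the composite
\[
Y\cong Y\otimes^L_A\pr RA\to Y\otimes_A\Hom_{A^\e}(P,R\otimes A)
\to\Hom_{A^\e}(P,R\otimes Y).
\]
View $y\in\HB^i(Y)$ as a morphism $A\to Y[i]$ in $\D(A^\circ)$. By
naturality, $\HB^i(\psi_Y)$ sends $y$ to $(1\otimes y)c$, up to sign. So
$\HB^i(\psi_Y)$ is bijective.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{crit}}]
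Since $c$ is perfect, there are bijections
\[
\Ext^i_B(X,X)\cong\HB^i\pr XB\cong\Ext^i_{B^\circ}(B,B).
\]
These groups therefore vanish for $i\ne0$, and the equation
$(\rho(b)\otimes1)c=(1\otimes l_b)c$ defines a linear bijection
$\rho:B\to\End_{\D(B)}(X)$. It reverses products, because
\[
(\rho(b)\rho(b')\otimes1)c=(\rho(b)\otimes l_{b'})c=(1\otimes l_{b'b})c.
\]
By Lemma \ref{lift}(b), $X$ comes from a bounded complex $R'$ of
$B$-bimodules. For this complex $c$ is central, and $B\to\RHom_B(R',R')$ is
an isomorphism. In the same way $Y$ comes from a complex $R''$ with the
mirror properties. Lemma \ref{psi} and its mirror give
\[
R''\cong\pr{R'}{R''}\cong R'\quad\text{in }\D(B^\e).
\]
Hence $R=R'$ has all the required properties on both sides.
\end{proof}

We close the section by describing the pairing in the strongly rigid case.

\begin{lemma}\label{perf}
Suppose $A$ has a strongly rigid dualizing complex $R$. Let
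$X\in\D^b_f(A)$ and $Y\in\D^b_f(A^\circ)$.
\begin{enumerate}
\item For $X'\in\D^+(A)$ and $Y'\in\D^+(A^\circ)$ there are bijections,
natural in both variables,
\[
\alpha:[X,Y']\to\Hom_{\D(A^\circ)}(DX,Y'),\qquad
\beta:[X',Y]\to\Hom_{\D(A)}(D^\circ Y,X').
\]
\item Every right universal class $u\in[X,Y]$ is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $X\cong\RHom_{A^\circ}(DX,R)$, Lemmas \ref{exch}(c) and \ref{psi}
give
\[
\pr X{Y'}\cong\RHom_{A^\circ}(DX,\pr R{Y'})\cong\RHom_{A^\circ}(DX,Y').
\]
This defines $\alpha$, and $\beta$ is its mirror.

(b) By Yoneda's lemma, $\alpha(u)$ is an isomorphism. Let $X'\in\D^b_f(A)$.
For $g:X\to X'$ we have $\alpha((g\otimes1)u)=\alpha(u)\circ Dg$. As $D$ is
a duality, $g\mapsto(g\otimes1)u$ is a bijection onto $[X',Y]$. Applying
$\beta$, we find that $g\mapsto g\circ\beta(u)$ is bijective. Yoneda's
lemma in $\D^b_f(A)$ shows that $\beta(u)$ is an isomorphism. By (a), $u$
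is then left universal.
\end{proof}

\section{Consequences of (F)}\label{sec2}

This section contains our only use of (F).

\begin{proposition}\label{strong}
Over a noetherian algebra satisfying \textup{(F)}, every rigid dualizing
complex is strongly rigid.
\end{proposition}

A tower $V_1\leftarrow V_2\leftarrow\cdots$ is \emph{pro-zero} if for each
$j$ some map $V_{j'}\to V_j$ is zero. The following is a linear version of
an observation of Gray \cite{Gr}.

\begin{lemma}\label{gray}
A tower of vector spaces of countable dimension with
$\varprojlim V_j=\varprojlim{}^1V_j=0$ is pro-zero.
\end{lemma}

\begin{proof}
Fix $j$, and let $W_m\subseteq V_j$ be the image of $V_m$ for $m\ge j$.
Since $\varprojlim^1$ is right exact, $\varprojlim^1W_m=0$. So $V_j$ maps
onto $\varprojlim V_j/W_m$. If the chain $(W_m)$ did not stabilize, this
limit would be an infinite product of nonzero vector spaces, and would have
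uncountable dimension. Thus the chain stabilizes for each $j$. The stable
images form a tower of surjections with limit zero, so they are all zero.
\end{proof}

\begin{lemma}\label{cont}
Let $A$ be a noetherian algebra satisfying \textup{(F)}, with rigid
dualizing complex $R$. For any right $A$-module $Y$ and any $i$, the map
\[
\varinjlim_{Y'}\HB^i\pr R{Y'}\longrightarrow\HB^i\pr RY
\]
is bijective, where $Y'$ runs over the finitely generated submodules of
$Y$.
\end{lemma}

\begin{proof}
Under (F2) we may choose $P$ with finitely generated terms, and the claim
is clear.

Assume (F1). Then $A$ has countable dimension, so we may take the terms of
$P$ to be free of countable rank. Fix bases, and write $P$ as the union of
subcomplexes $P_1\subseteq P_2\subseteq\cdots$, each spanned by finitely
many basis elements. For a complex $Z$ of right modules, put
\begin{gather*}
C(Z)=\Hom_{A^\e}(P,R\otimes Z),\qquad C_j(Z)=\Hom_{A^\e}(P_j,R\otimes Z),\\
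K_j(Z)=\Hom_{A^\e}(P/P_j,R\otimes Z).
\end{gather*}
These functors preserve quasi-isomorphisms. We have
$C(Z)=\varprojlim C_j(Z)$, and there are exact sequences
\begin{equation}\label{E21}
0\to K_j(Z)\to C(Z)\to C_j(Z)\to0. \tag{E2.1}
\end{equation}

\emph{Step 1: the case $Z=R$.} The cohomology of $C_j(R)$ has countable
dimension, since that of $R\otimes R$ does. The same holds for
$C(R)\cong R$, by rigidity. Hence it holds for $K_j(R)$. The endomorphism
$(z_j)\mapsto(z_j-z_{j+1})$ of $\prod_jK_j(R)$ is bijective. Indeed, its
inverse is $(z_j)\mapsto(\sum_{m\ge j}z_m)$, where the sums are finite on
each element of $P$. Taking cohomology, we see that $\varprojlim$ and
$\varprojlim^1$ vanish on each tower $(\HB^qK_j(R))_j$. By Lemma
\ref{gray}, these towers are pro-zero.

\emph{Step 2: finitely generated modules.} We claim that for all $i$ and
$j$ there exists $j'\ge j$ such that
\begin{equation}\label{E22}
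\HB^iK_{j'}(Y')\longrightarrow\HB^iK_j(Y') \tag{E2.2}
\end{equation}
is zero for all finitely generated right modules $Y'$ simultaneously.

Since $R$ has finite injective dimension, there is an integer $e$,
independent of $Y'$, such that $D^\circ Y'$ is represented by a complex $L$
of finitely generated projectives in degrees $\le e$. Then
$Y'\cong\Hom_A(L,R)$. As in Lemma \ref{exch}(c),
\[
\HB^iK_j(Y')\cong\Hom_{\D(A)}(L,K_j(R)[i]),
\]
compatibly with the transition maps. Filter the right-hand side by the
images of the groups $\Hom_{\D(A)}(L,(\tau_{\le q}K_j(R))[i])$. If $R$
vanishes in degrees below $-d$, then $K_j(R)$ vanishes in degrees below
$-2d$. So the filtration is zero for $q<-2d$, and it is everything for
$q\ge i+e$. A transition map which is zero on $\HB^q$ for
$-2d\le q\le i+e$ lowers the filtration by one step. By Step 1, such
transition maps exist with any prescribed target. Composing enough of them,
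in a number depending only on $i$, $d$ and $e$, proves the claim.

\emph{Step 3: arbitrary modules.} Let $C'$ and $K'_j$ be the unions of the
complexes $C(Y')$ and $K_j(Y')$ over the finitely generated submodules
$Y'\subseteq Y$. Since $P_j$ is finitely generated, the union of the
$C_j(Y')$ is $C_j(Y)$. Thus \eqref{E21} yields exact sequences
\[
0\to K'_j\to C'\to C_j(Y)\to0.
\]
By Step 2, the towers $(\HB^iK'_j)_j$ are pro-zero. Hence the map from the
constant tower $\HB^iC'$ to $(\HB^iC_j(Y))_j$ has pro-zero kernel and
cokernel. It follows that
\[
\varprojlim\HB^iC_j(Y)=\HB^iC',\qquad\varprojlim{}^1\,\HB^iC_j(Y)=0
\]
for all $i$. The Milnor sequence for the tower of surjections $(C_j(Y))_j$
now shows that $\HB^iC'\to\HB^iC(Y)$ is bijective.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{strong}}]
For $Y\in\D^b_f(A^\circ)$, duality, Lemma \ref{exch}(c) and rigidity give
natural isomorphisms
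\[
Y\cong\RHom_A(D^\circ Y,R)\cong\RHom_A(D^\circ Y,\pr RR)\cong\pr RY
\]
in $\D(A^\circ)$. Let $\theta_Y:\HB^0(Y)\to[R,Y]$ be the induced bijection,
and put $c=\theta_A(1)$. By naturality, $\theta_Y(y)=(1\otimes y)c$. In
particular $\theta_A(a)=(1\otimes l_a)c$, whereas right linearity gives
$\theta_A(a)=(r_a\otimes1)c$. So $c$ is central.

The map \eqref{E11} for $c$ is bijective on shifts of finitely generated
modules, since there it equals $\theta$. By Lemma \ref{cont} it is
bijective on shifts of all modules. By Lemma \ref{test}, $c$ is right
universal. The hypotheses are left-right symmetric, so the mirror argument
provides the other class.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\begin{theorem}\label{sym}
Let $A$ and $B$ be noetherian algebras with strongly rigid dualizing
complexes $R_A$ and $R_B$. For any noetherian complex $M$ of
$(A,B)$-bimodules, there are natural isomorphisms
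\[
\RHom_A(M,R_A)\cong\RHom_{A\otimes B^\circ}(M,R_A\otimes R_B)
\cong\RHom_{B^\circ}(M,R_B)
\]
in $\D(B\otimes A^\circ)$, and these complexes are noetherian.
\end{theorem}

\begin{proof}
Apply Lemma \ref{psi} to the complex of $(B,A)$-bimodules
$Y=\RHom_{B^\circ}(M,R_B)$. No finiteness of $Y$ over $A$ is needed for
this. Together with Lemma \ref{exch}(a), it gives
\[
Y\cong\pr{R_A}Y_A\cong\RHom_{A\otimes B^\circ}(M,R_A\otimes R_B).
\]
The other isomorphism is the mirror of this one. By duality, the first
complex in the theorem lies in $\D^b_f(A^\circ)$ and the last lies in
$\D^b_f(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm1}}]
Combine Proposition \ref{strong} with Theorem \ref{sym}. The two canonical
dimensions agree because they are read off from isomorphic complexes.
\end{proof}

The argument of \cite[Lemma 2.2(b)]{GZ} can now be run for arbitrary
noetherian bimodules.

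\begin{corollary}
In the situation of \textup{Theorem \ref{sym}}, $\Ext^i_A(M,N)$ is a
finitely generated $B$-module for every finitely generated $A$-module $N$
and every $i$.
\end{corollary}

\begin{proof}
This module is isomorphic to $\Ext^i_{A^\circ}(DN,DM)$. Resolve $DN$ by
finitely generated free modules, and use the fact that $DM\in\D^b_f(B)$.
\end{proof}

Symmetry also yields classical quotient rings, by a familiar argument
(compare \cite[Theorem 6.1]{AjSZ}). A \emph{bond} between prime noetherian
rings is a nonzero noetherian bimodule which is torsionfree on each side.
Every noetherian $A$-bimodule has a finite chain of sub-bimodules whose
factors are bonds between prime factor rings of $A$
\cite[Corollary 8.8]{GW}.

\begin{corollary}\label{quot}
Suppose $A$ has a strongly rigid, Auslander dualizing complex of the form
$\omega[n]$, where $\omega$ is a bimodule. Then $A$ has an artinian
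classical quotient ring $Q$. If $\omega$ is invertible, then $Q$ is
quasi-Frobenius.
\end{corollary}

\begin{proof}
By \cite[Theorem 2.10]{YZ1}, $\Cdim$ is an exact dimension function. Thus
the dimension of an extension is the maximum of the dimensions of its ends,
and finitely generated torsion modules over a prime factor $A/\pp$ have
smaller dimension than $A/\pp$. All dimensions are at most $n$. Every
nonzero one-sided ideal has dimension $n$, since it admits a nonzero map to
the faithful module $\omega$.

Call a prime $\pp$ \emph{large} if $\Cdim A/\pp=n$. By Theorem \ref{sym},
the side does not matter. Large primes are minimal. Let $x$ be regular
modulo all large primes, and choose a chain of ideals from $0$ to $A$ whose
factors are bonds. If the right annihilator of a factor is large, then
$r_x$ is injective on that factor. Otherwise the factor has dimension less
than $n$ on the right, and hence on the left by Theorem \ref{sym}. So the
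left ideal $\{a\mid ax=0\}$ has dimension less than $n$, and must be zero.
Together with the mirror argument, this shows that $x$ is regular.

By Small's theorem \cite[4.1.4]{MR}, $Q$ exists and is artinian, and the
regular elements of $A$ are those which are regular modulo all minimal
primes. A minimal prime which is not large would contain an element $x$ as
above, by Goldie's theorem. Hence all minimal primes are large.

Now let $N$ be a finitely generated right module with $N\otimes_AQ\ne0$.
Then $N$ has a nonzero quotient which is torsionfree over $A/\pp$ for some
minimal prime $\pp$, so $\Cdim N=n$. By the Auslander condition, it follows
that
\[
\Ext^i_A(M,\omega\otimes_AQ)=\Ext^i_A(M,\omega)\otimes_AQ=0
\]
for all $i>0$ and all finitely generated $M$. So $\omega\otimes_AQ$ is an
injective $A$-module. If $\omega$ is invertible, then $Q$ is injective over
$A$, and hence over itself.
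\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

Let $f:A\to B$ be finite, and let $R_A$ and $R_B$ be dualizing complexes
with rigidifying isomorphisms $\phi_A$ and $\phi_B$. Following
\cite[Theorem 3.2]{YZ1}, a \emph{rigid trace} is a morphism $t:R_B\to R_A$
in $\D(A^\e)$ with two properties:
\begin{enumerate}
\item[(i)] the adjoint maps $R_B\to\RHom_A(B,R_A)$ and
$R_B\to\RHom_{A^\circ}(B,R_A)$ are isomorphisms;
\item[(ii)] $\phi_At$ is the composite of $\phi_B$ with the map
$\pr{R_B}{R_B}_B\to\pr{R_A}{R_A}_A$ induced by $f$ and $t\otimes t$.
\end{enumerate}

\begin{theorem}\label{finite}
Let $A$ be a noetherian algebra with a strongly rigid dualizing complex $R$
and any rigidifying isomorphism. If $f:A\to B$ is finite, then $B$ has a
strongly rigid dualizing complex $R_B$, with a rigidifying isomorphism for
which there is a rigid trace $R_B\to R$.
\end{theorem}

Fix $A$, $R$ and $f$ as in the theorem, and let $c\in[R,A]_A$ be central
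and right universal. For $X'\in\D^+(A)$, write
$f^!X'=\RHom_A(B,X')\in\D^+(B)$, and let $t:f^!X'\to X'$ be evaluation at
$1$. Put $X=f^!R$. This complex has finite injective dimension over $B$,
because $\Hom_A(B,-)$ preserves injectives. Theorem \ref{sym}, applied to
${}_AB_A$, shows that $X\in\D^b_f(A)$. In particular, $X\in\D^b_f(B)$.

For a complex $Z$ of $(A,B)$-bimodules, composition with $f$ is a bijection
\begin{equation}\label{E41}
\Hom_{\D(A\otimes B^\circ)}(B,Z)\to\Hom_{\D(A^\e)}(A,Z). \tag{E4.1}
\end{equation}
Combining this with Lemma \ref{exch}(b) for $M={}_AB_B$, we obtain
bijections
\begin{equation}\label{E42}
[f^!X',Y]_B\to[X',Y]_A,\qquad w\mapsto(t\otimes1)\,w\,f, \tag{E4.2}
\end{equation}
for $X'\in\D^+(A)$ and $Y\in\D^+(B^\circ)$. Define $c_B\in[X,B]_B$ by the
equation
\[
(t\otimes1)\,c_B\,f=(1\otimes f)c,
\]
and put $u=c_Bf\in[X,B]_A$.

\begin{lemma}\label{u}
The class $u$ is perfect over $A$.
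\end{lemma}

\begin{proof}
By Lemma \ref{perf}(b), it is enough to show that $u$ is right universal.
Let $v=(t\otimes1)c_B:B\to R\otimes B$, a morphism in
$\D(A\otimes B^\circ)$. Since $vf=(1\otimes f)c$, the bijection \eqref{E41}
shows that $v=c\otimes^L_AB$.

Let $Y\in\D^+(A^\circ)$. Parts (b) and (a) of Lemma \ref{exch}, for
$M={}_AB_A$, give bijections
\[
[X,Y]_A\longrightarrow\Hom_{\D(A^\e)}(B,R\otimes Y)
\longleftarrow[R,\RHom_{A^\circ}(B,Y)]_A.
\]
Take $g:B\to Y$ in $\D(A^\circ)$, with adjoint
$\hat g:A\to\RHom_{A^\circ}(B,Y)$. The evaluation $B\otimes^L_AX\to R$ is
the action of $B$ on $X$ followed by $t$. As $c_B$ is left $B$-linear, we
get $(\ev\otimes1)(B\otimes^L_Au)=v$. So the left-hand bijection sends
$(1\otimes g)u$ to $(1\otimes g)v$. The right-hand bijection sends
$(1\otimes\hat g)c$ to $(1\otimes g)(c\otimes^L_AB)$, which is the same
element. The map $g\mapsto(1\otimes\hat g)c$ is bijective, since $c$ is
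right universal. Hence so is $g\mapsto(1\otimes g)u$.
\end{proof}

\begin{lemma}\label{cB}
The class $c_B$ is perfect over $B$.
\end{lemma}

\begin{proof}
For $g:B\to Y$ in $\D^+(B^\circ)$, the bijection \eqref{E42} sends
$(1\otimes g)c_B$ to $(1\otimes gf)c$. The map $g\mapsto gf$ is a bijection
onto $\Hom_{\D(A^\circ)}(A,Y)$. So $c_B$ is right universal, because $c$
is.

For $h:X\to f^!X'$ in $\D(B)$, the bijection \eqref{E42} sends
$(h\otimes1)c_B$ to $(th\otimes1)u$. The map $h\mapsto th$ is a bijection
onto $\Hom_{\D(A)}(X,X')$. By Lemma \ref{u}, the condition for left
universality therefore holds on all complexes $f^!X'$. Every injective
$B$-module is a direct summand of $\Hom_A(B,E)$ for some injective
$A$-module $E$. Now apply the mirror of Lemma \ref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{finite}}]
The algebra $B$ is noetherian. Lemma \ref{cB} and its mirror verify the
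hypotheses of Proposition \ref{crit}. We obtain a strongly rigid dualizing
complex $R_B$, identified with $X$ in $\D(B)$ and with
$\RHom_{A^\circ}(B,R)$ in $\D(B^\circ)$, for which $c_B$ is central.
Evaluation at $1$ gives morphisms $t:R_B\to R$ in $\D(A)$ and
$t':R_B\to R$ in $\D(A^\circ)$.

\emph{The trace is a bimodule morphism.} For $a\in A$, centrality of $c_B$
and $c$ gives
\[
(tr_{f(a)}\otimes1)u=(t\otimes l_{f(a)})u=(1\otimes fl_a)c
=(r_a\otimes f)c=(r_at\otimes1)u.
\]
By Lemma \ref{u}, $tr_{f(a)}=r_at$. By adjunction,
$\Ext^i_A(R_B,R)\cong\Ext^i_B(R_B,R_B)$. So these groups vanish for
$i\ne0$, and every morphism $R_B\to R$ in $\D(A)$ equals $tr_z$ for a
unique $z\in B$. By Lemma \ref{lift}(a), $t$ lifts uniquely to $\D(A^\e)$.
The mirror statements hold for $t'$.

\emph{Property} (i). Write $t'=tr_z$ in $\D(A)$ and $t=t'l_w$ in
$\D(A^\circ)$. Both $t$ and $t'$ commute with the actions of $A$, so
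uniqueness shows that $z$ and $w$ centralize $f(A)$. Thus $r_z$ and $l_w$
are $A^\e$-linear. By Lemma \ref{lift}(a) and its mirror, both equations
hold in $\D(A^\e)$. Write $tl_w=tr_y$ in $\D(A)$. Then
\[
t=tr_zl_w=tl_wr_z=tr_yr_z=tr_{zy},
\]
so $zy=1$. As $B$ is noetherian, $z$ is a unit. By the mirror argument, so
is $w$. The first map in (i) is an isomorphism by construction. The second
is an isomorphism because this is so for $t'$, and $t=t'l_w$.

\emph{Property} (ii). Let $\psi^A$ and $\psi^B$ be the isomorphisms of
Lemma \ref{psi} defined by $c$ and $c_B$. By Lemma \ref{lift}(a), every
automorphism of $R$ in $\D(A^\e)$ is right multiplication by a central unit
of $A$. After scaling $c$ by such a unit at the outset, we may thus assume
that $\psi^A_R$ is the given rigidifying isomorphism. Take
$\phi_B=\psi^B_{R_B}$.

For a bounded complex $Y$ of $B$-bimodules, let
$\sigma_Y:\pr{R_B}Y_B\to\pr RY_A$ be the morphism in
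$\D(B\otimes A^\circ)$ induced by $f$ and $t\otimes1$. We claim that
$\sigma_Y\psi^B_Y=\psi^A_Y$. For $Y=B$, all the complexes involved have
cohomology only in degree $0$, and both maps send $1$ to $(1\otimes f)c$.
For general $Y$, each side is obtained from the case $Y=B$ by applying
$Y\otimes^L_B-$ and composing with the natural map
$Y\otimes^L_B\pr RB_A\to\pr RY_A$. This proves the claim. Taking $Y=R_B$
and using the naturality of $\psi^A$ with respect to $t$, we obtain (ii).
\end{proof}

By (i) and adjunction, for every finitely generated $B$-module $M$ there
are isomorphisms of right $A$-modules
\begin{equation}\label{E43}
\Ext^i_B(M,R_B)\cong\Ext^i_A(M,R), \tag{E4.3}
\end{equation}
and likewise on the other side. In particular, $\Cdim M$ is the same over
$A$ and over $B$.

\begin{proof}[Proof of Theorem \textup{\ref{thm2}}]
(a) The complex $R_B$ and the trace exist by Proposition \ref{strong} and
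Theorem \ref{finite}. The Auslander condition passes to $R_B$ by
\eqref{E43}, since $B$-submodules are $A$-submodules.

(b) By symmetry, assume that $B_A$ is finitely generated. Then $R_B$ is a
noetherian complex of $(B,A)$-bimodules. Proposition \ref{strong} and
Theorem \ref{sym} give
\[
B\cong\RHom_B(R_B,R_B)\cong\RHom_{A^\circ}(R_B,R_A)
\quad\text{in }\D(A\otimes B^\circ).
\]
The last complex lies in $\D^b_f(A)$, so ${}_AB$ is finitely generated.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec5}

We construct an analog of Grothendieck's codimension function.

\begin{proposition}\label{codim}
Let $A$ be a noetherian algebra with normally separated spectrum and a
strongly rigid dualizing complex. There is a function
$n:\Spec A\to\mathbb Z$ such that $n(\pp)=n(\qq)+1$ whenever
$\pp\subsetneq\qq$ are primes with no prime strictly between them.
\end{proposition}

The treatment of bimodules in this section is modeled on
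\cite[Section 1]{GZ}. In the next two lemmas, $A$ is a prime noetherian
algebra with normally separated spectrum, and $Q$ is its Goldie quotient
ring. Every nonzero ideal of $A$ contains a product of nonzero primes, and
hence contains a regular normal element.

\begin{lemma}\label{tors}
Let $N$ be a noetherian $A$-bimodule.
\begin{enumerate}
\item The left and right torsion submodules of $N$ coincide, and this
submodule has nonzero annihilator on each side.
\item Regular elements of $A$ act bijectively on the left of $N\otimes_AQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Normal separation implies the second layer condition
\cite[Theorem 12.17]{GW}. So if there is a bond between $A/\pp$ and
$A/\qq$, these rings have the same classical Krull dimension
\cite[Corollary 14.5]{GW}. In particular, $\pp=0$ if and only if $\qq=0$.

The left torsion submodule $T$ is a sub-bimodule of $N$. Filter it by
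bonds. All their left annihilators are nonzero, and hence so are their
right annihilators. Thus $T$ has nonzero annihilator on each side, and in
particular is torsion on the right. The reverse inclusion is the mirror
statement.

(b) A regular element acts injectively on the left of $N/T$, and hence on
the left of $(N/T)\otimes_AQ=N\otimes_AQ$. This right $Q$-module has finite
length.
\end{proof}

The first assertion of the next lemma is a generic form of
\cite[Theorem 0.2]{YZ2}.

\begin{lemma}\label{generic}
Let $R$ be a dualizing complex over $A$. There is exactly one integer $n$
such that $\HB^{-n}(R)$ is not torsion. For every finitely generated
$A$-module $M$ and every $i\ne-n$, the right module $\Ext^i_A(M,R)$ is
torsion.
\end{lemma}

\begin{proof}
By Lemma \ref{tors}(b), the map $R\otimes_AQ\to Q\otimes_AR\otimes_AQ$ is a
quasi-isomorphism. As $Q$ is semisimple and flat over $A$, for
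$M\in\D^b_f(A)$ we get
\begin{align*}
\Ext^i_A(M,R)\otimes_AQ&\cong\Ext^i_Q(Q\otimes_AM,\,Q\otimes_AR\otimes_AQ)\\
&\cong\prod_p\Hom_Q\bigl(Q\otimes_A\HB^p(M),\,\HB^{p+i}(R)\otimes_AQ\bigr).
\end{align*}
Since $Q$ is simple artinian, there is a nonzero homomorphism between any
two nonzero $Q$-modules. For $M=R$, the left side is nonzero exactly when
$i=0$. In view of Lemma \ref{tors}(a), this proves the first assertion. The
second follows from the same formula.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{codim}}]
By Theorem \ref{finite}, each $A/\pp$ has a strongly rigid dualizing
complex. Let $n(\pp)$ be the integer attached to it by Lemma
\ref{generic}. By \eqref{E43}, we may pass to $A/\pp$. So assume that $A$
is prime, with dualizing complex $R$, and that $\qq$ has height one. Put
$s=n(\qq)$, and suppose that $n(0)\ne s+1$.

Then $T=\HB^{-s-1}(R)$ is torsion. By Lemma \ref{tors}(a), there is a
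regular normal element $x\in\qq$ with $xT=0$. The prime $\qq$ is minimal
over $Ax$.

Let $N$ be a finitely generated right module killed by a power of $x$. It
has a finite filtration in which each factor $N_j$ is killed by a prime
$\qq_j$ containing $x$. Let $\rho(N)$ be the sum of the lengths of the
modules $N_j\otimes_AQ_\qq$, where $Q_\qq$ is the Goldie quotient ring of
$A/\qq$. The functor $-\otimes_AQ_\qq$ is exact on $A/\qq$-modules. It is
zero on $A/\qq_j$-modules when $\qq_j\ne\qq$, because then
$\qq_j\not\subseteq\qq$. By Schreier refinement, $\rho$ is well defined and
additive on short exact sequences.

Let $M$ be a finitely generated left module killed by a prime $\qq'$
containing $x$. By \eqref{E43}, the modules $\Ext^i_A(M,R)$ are killed by
$\qq'$ and may be computed over $A/\qq'$. With Lemma \ref{generic}, this
shows that $\rho(\Ext^i_A(M,R))=0$ unless $\qq'=\qq$ and $i=-s$. Now let
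$M$ be any finitely generated left module killed by a power of $x$.
Filtering $M$, we find that each $\Ext^i_A(M,R)$ is killed by a power of
$x$, and that $\rho$ vanishes on it for $i\ne-s$. Consequently
\[
\mu(M)=\rho(\Ext^{-s}_A(M,R))
\]
is additive on such modules. Moreover $\mu(A/\qq)\ge1$, by the definition
of $s$. The module $A/Ax^m$ has a filtration with $m$ factors isomorphic to
$A/Ax$, each of which maps onto $A/\qq$. Therefore
\begin{equation}\label{E51}
\mu(A/Ax^m)\ge m\quad\text{for all }m\ge1. \tag{E5.1}
\end{equation}

On the other hand, apply $\RHom_A(-,R)$ to
$0\to A\xrightarrow{r_{x^m}}A\to A/Ax^m\to0$. Since $x^mT=0$, we obtain
exact sequences of right modules
\[
0\to T\to\Ext^{-s}_A(A/Ax^m,R)\to\{h\in\HB^{-s}(R)\mid x^mh=0\}\to0.
\]
The terms on the right form an ascending chain in a noetherian module, so
they stabilize. Hence $\mu(A/Ax^m)$ is bounded, contradicting \eqref{E51}.
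\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm3}}]
Propositions \ref{strong} and \ref{codim} provide the function $n$. Let
$\pp\subsetneq\qq$ be primes. Choose a nonzero normal element in $\qq/\pp$,
and a prime $\pp_1/\pp\subseteq\qq/\pp$ minimal over it. By the principal
ideal theorem \cite[4.1.11]{MR}, $\pp_1/\pp$ has height one. Repeating this
step, we reach $\qq$ through a finite saturated chain, since $A$ is
noetherian. Thus $n(\pp)>n(\qq)$ whenever $\pp\subsetneq\qq$. So all chains
of primes from $\pp$ to $\qq$ are finite, and every saturated one has
length $n(\pp)-n(\qq)$.
\end{proof}

\section{Proof of Corollary \ref{cor4}}\label{sec6}

Let $H$ be a noetherian Hopf algebra with bijective antipode $S$.
(Bijectivity is automatic, by a recent theorem of Sciandra \cite{Sc}.) It
is \emph{AS-Gorenstein} if, on each side, it has finite injective dimension
$n$, and $\Ext^i_H(k,H)$ is one-dimensional for $i=n$ and zero otherwise.
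It is \emph{Auslander-Gorenstein} if the bimodule $H$ is an Auslander
dualizing complex.

We use two facts from Brown and Zhang \cite{BZ}. First, $H^\e$ is a free
right $H$-module via $h\mapsto\sum h_1\otimes S(h_2)$, and
$H^\e\otimes_Hk\cong H$ \cite[Section 2]{BZ}. Hence $H$ satisfies (F2), and
$\RHom_{H^\e}(H,Z)\cong\RHom_H(k,Z)$, where $Z$ carries the adjoint action.
Second, if $H$ is AS-Gorenstein, then it has a rigid dualizing complex
${}^\nu H[n]$, where $\nu$ is an algebra automorphism
\cite[Theorem 0.2]{BZ}. This complex is Auslander exactly when $H$ is
Auslander-Gorenstein. We also need a converse to the second fact. It is in
the spirit of \cite{LWZ}, and we include a proof.

\begin{lemma}\label{hopf}
If $H$ has a rigid dualizing complex $R$, then $H$ is AS-Gorenstein.
\end{lemma}

\begin{proof}
By Proposition \ref{strong}, $R$ is strongly rigid. Put
$E^p=\Ext^p_H(k,H)$. For a right module $Y$, the map
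$h\otimes y\mapsto\sum h_1\otimes yS(h_2)$ is a natural isomorphism from
the free module on the vector space $Y$ to $H\otimes Y$ with the adjoint
action. So for bounded complexes $Y$, Lemma \ref{perf}(a) gives natural
isomorphisms
\[
\Ext^i_{H^\circ}(R,Y)\cong\HB^i\pr HY\cong
\bigoplus_pE^p\otimes\HB^{i-p}(Y).
\]
Take $Y=R$. By naturality, these are then isomorphisms of left
$H$-modules, and the left side is $H$ for $i=0$ and zero otherwise. So
there is an $n$ such that $E^p=0$ for $p\ne n$, that $R\cong\omega[n]$ for
a bimodule $\omega$, and that $H\cong E^n\otimes\omega$ as left modules.
Applying $k\otimes_H-$ shows that $\dim_kE^n=1$. Hence
${}_H\omega\cong H$.

If $M$ is a finitely generated left module and $Y$ is any right module,
then $\Ext^i_{H^\circ}(DM,Y)\cong\HB^i\pr MY=0$ for $i<0$. So $DM$ has no
cohomology in positive degrees. This means that $\Ext^i_H(M,H)=0$ for
$i>n$, and thus ${}_HH$ has injective dimension $n$. The same argument
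applies to the opposite Hopf algebra.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor4}}]
Let $I$ be a Hopf ideal of $H$. The chain
$I\subseteq S^{-1}(I)\subseteq S^{-2}(I)\subseteq\cdots$ stabilizes, so
$S(I)=I$, and $H/I$ has bijective antipode. By Theorem \ref{thm2}(a), $H/I$
has a rigid dualizing complex $R$. Part (a) now follows from Lemma
\ref{hopf}.

Rigid dualizing complexes are unique \cite[Proposition 8.2]{VdB}, so
$R\cong{}^\nu(H/I)[m]$ for some $\nu$ and $m$. If $H$ is
Auslander-Gorenstein, then $R$ is Auslander by Theorem \ref{thm2}(a). Hence
$H/I$ is Auslander-Gorenstein. By Proposition \ref{strong} and Corollary
\ref{quot}, it has a quasi-Frobenius classical quotient ring.
\end{proof}

\end{document}
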